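# Short Proofs for the Mixing and Non-Mixing Local Minima of the Entropy Contrast

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vrins, Pham and Verleysen showed that the output entropy used in blind source separation has two kinds of local minima. Non-mixing minima occur at every non-Gaussian source, and mixing minima appear when the sources have narrow Gaussian modes. We give short, self-contained proofs of both results for any number of sources. The mixing result follows from one explicit comparison between the entropies of two outputs, obtained from the Jensen and Cauchy–Schwarz inequalities. It needs no entropy approximator, no analysis of discrete entropy and no separate argument for more than two sources, and it gives exponentially fast convergence of the minimum points. The non-mixing result follows from $\log x\le x-1$ with one explicit test function, and needs no smoothness of the densities.

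**Keywords.** Blind source separation. Independent component analysis. Differential entropy. Spurious minima. Gaussian mixtures.

## I. Introduction

In blind source separation (BSS), one observes an invertible linear mixture of independent sources $\mathbf S=[S_1,\dots,S_K]^{\mathrm T}$, $K\ge2$, and looks for combinations of the observations that return the sources. These are usually found by descending a cost function, and the descent may stop at any local minimum. Such a minimum is *non-mixing* if the output is proportional to a source, and *mixing* otherwise. Vrins, Pham and Verleysen [1] showed that both kinds occur for the entropy. This paper simplifies the proofs of their two main results.

### A. The entropy contrast

When the sources are extracted one at a time from whitened observations, they can be given a common variance. The output is then $\mathbf{wS}$, where the row vector $\mathbf w$ ranges over the unit sphere $\mathcal S$ of $\mathbb R^K$. The cost is $H(\mathbf{wS})$, where
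$$H(Y)=-\mathrm E\log p_Y(Y)$$
is the differential entropy of a variable with density $p_Y$, and logarithms are natural. The non-mixing points of $\mathcal S$ are $\pm\mathbf I_j$, where $\mathbf I_j$ is the $j$-th row of the identity matrix.

### B. Related works

- *Non-mixing minima.* The source of least entropy gives the global minimum [2]. Local minimality at the other non-Gaussian sources was studied for $K=2$ in [3], [4], and for general $K$ in [1, Sec. II]. The argument in [1] rests on Pham's second-order expansion of the entropy [5], which involves the score function and its derivative. Rioul [6] gave a short derivation of the expansion for independent perturbations and sufficiently smooth densities.

- *Mixing minima.* Two-source cases were treated in [4], [7]. The general result is [1, Lemma 3], and we know of no other proof of it. That proof first bounds the error of an entropy approximator, and then studies the local minima of a discrete entropy. For $K>2$, some modes may stay arbitrarily close while others separate. The proof therefore also builds a partition of the modes that depends on $\mathbf w$, covers the relevant part of the sphere by finitely many pieces, and estimates the error on each piece.

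Our tools are known. Lemma 1 below is a weighted form of the classical fact that mutual information dominates the cutoff rate [8]. Closely related pairwise bounds are due to Haussler and Opper [9] and to Kolchinsky and Tracey [10], who also showed that they become exact for well-separated clusters. The upper bound (9), and the idea of minimizing over a compact neighborhood, come from [1].

In Section II, inequality (2) is an instance of the variational bound on relative entropy in [11]. The function $\log(1+z+z^2/2)$ is borrowed from Catoni [12]. The functional $Q$ is the usual variational form of Fisher information (see, e.g., [13]), and the last step is Stein's characterization of the Gaussian law [14]. Our contribution is the way these tools are applied. Every one of these ingredients is proved below in the form needed.

### C. Objectives and organization of the paper

Section II proves the non-mixing result. Section III states the entropy comparison, and Section IV deduces the mixing result from it. These two sections do not depend on Section II, and their proofs are in the Appendix. Section V recovers the second-order formula of [1] and the accuracy of its approximator.

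## II. Non-mixing local minima of the output entropy

### A. Statement and proof

**Theorem 1.** *Let the sources be independent, with densities and a common finite variance, and let $H(S_j)$ be finite. If $S_j$ is non-Gaussian, there is $\kappa>0$ such that*
$$H(\mathbf{wS})\ge H(S_j)+\kappa(1-w_j^2)$$
*for all $\mathbf w\in\mathcal S$ close enough to $\pm\mathbf I_j$. These two points are thus strict local minimum points. If $S_j$ is Gaussian, they are global maximum points.*

*Proof.* The last claim holds because the Gaussian law maximizes entropy for a given variance. For the first, we may take the sources centered with unit variance, and $w_j>0$. Put
$$X=S_j,\qquad N=\sum_{i\ne j}\frac{w_i}{w_j}S_i,\qquad Y=X+N,\qquad t^2=\mathrm EN^2=\frac{1-w_j^2}{w_j^2}.$$
Then
$$H(\mathbf{wS})=H(Y)-\tfrac12\log(1+t^2).\tag{1}$$

*Step 1: a lower bound for $H(Y)$.* Fix a $C^1$ function $\varphi$ with $L=\sup|\varphi'|<\infty$. Let $q(z)=1+z+z^2/2>0$ and $\ell=\log q$. Since
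$$\ell'(z)=\frac{2(1+z)}{1+(1+z)^2}=1-\frac{z^2}{1+(1+z)^2},$$
we have $|\ell'|\le1$ and $|\ell(z)-z|\le\min(z^2,|z|^3)$.

Consider $R=q(N\varphi(Y))\,p_Y(Y)/p_X(X)$. Given $N=n$, the density of $Y$ is $p_X(y-n)$, which cancels the denominator. Hence
$$\mathrm ER\le\int \mathrm E\big[q(N\varphi(y))\big]\,p_Y(y)\,dy=1+\tfrac12t^2\,\mathrm E\varphi(Y)^2 .$$
Take expectations in $\log R\le R-1$. This is legitimate because every term other than $\log p_Y(Y)$ is known to be integrable. We get
$$H(Y)-H(X)\ge \mathrm E\,\ell(N\varphi(Y))-\tfrac12t^2\,\mathrm E\varphi(Y)^2.\tag{2}$$

*Step 2: expansion of the bound.* Write
$$\ell\big(n\varphi(x+n)\big)=n\varphi(x)+n^2\varphi'(x)+n^2r(x,n),\qquad r(x,0)=0.$$
The properties of $\ell$ show that $r(x,n)\to0$ as $n\to0$. Comparing the left side with $\ell(n\varphi(x))$ shows that $|r(x,n)|\le 2L+\varphi(x)^2$.

Now $N^2\le t^2T$, where $T=\sum_{i\ne j}S_i^2$ is integrable and independent of $X$. By dominated convergence, $\mathrm E[N^2r(X,N)]=o(t^2)$ as $\mathbf w\to\mathbf I_j$. Also $\mathrm E[N\varphi(X)]=0$ and $\mathrm E\varphi(Y)^2\to\mathrm E\varphi(X)^2$. So (1) and (2) give
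$$H(\mathbf{wS})-H(S_j)\ge\tfrac12t^2\,[Q(\varphi)-1]+o(t^2),\qquad Q(\varphi)=\mathrm E\big[2\varphi'(X)-\varphi(X)^2\big].\tag{3}$$

*Step 3: choice of $\varphi$.* Since $t^2\ge1-w_j^2$, it remains to find $\varphi$ with $Q(\varphi)>1$. Take $\varphi(x)=x+\epsilon g(x)$, where $g(x)$ is $\cos\xi x$ or $\sin\xi x$. Then
$$Q(\varphi)=1+2\epsilon\,\mathrm E[g'(X)-Xg(X)]-\epsilon^2\,\mathrm Eg(X)^2 .$$
If the coefficient of $\epsilon$ vanished for all these $g$, the characteristic function of $X$ would satisfy $\chi'(\xi)=-\xi\chi(\xi)$, and $X$ would be Gaussian. So it is non-zero for some $g$, and a small $\epsilon$ of the same sign gives $Q(\varphi)>1$. ∎

### B. Illustration

*Example 1.* Let $S_j$ be uniform on $[-\sqrt3,\sqrt3]$. Its density has jumps, so an expansion in terms of the score function does not apply. Theorem 1 does: the function $\varphi(x)=x-\sin(\pi x/\sqrt3)$ gives $Q(\varphi)=\frac12+\frac{2\sqrt3}{\pi}\approx1.60$.

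## III. An entropy comparison for multimodal sources

### A. Model and informal description

As in [1, Sec. IV], let
$$\mathbf S=\mathbf U+\sigma\mathbf Z .$$
Here $\mathbf U$ takes its values in a finite set $\mathcal U\subset\mathbb R^K$, with probabilities $P(\mathbf u)>0$, and $\mathbf Z$ is a standard Gaussian vector independent of $\mathbf U$. The components of $\mathbf U$ need not be independent. For $\mathbf w\in\mathcal S$, the output is a Gaussian mixture with components of variance $\sigma^2$ centered at the points $\mathbf{wu}$.

Fix $\mathbf w^*\in\mathcal S$. Write $\mathbf u\sim\mathbf v$, and say that the pair *collides*, when $\mathbf w^*\mathbf u=\mathbf w^*\mathbf v$. Collisions reduce the number of modes, and hence the entropy. We expect the entropy to rise when a small change of $\mathbf w$ pulls a colliding pair apart. The next bound measures this effect pair by pair.

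### B. The comparison inequality

Define
$$\pi(\mathbf u)=\sum_{\mathbf v\sim\mathbf u}P(\mathbf v),\qquad c(\mathbf u,\mathbf v)=\frac{P(\mathbf u)P(\mathbf v)}{\sqrt{\pi(\mathbf u)\pi(\mathbf v)}}>0 .$$
Sums over pairs run over ordered pairs and include $\mathbf u=\mathbf v$. Since $\pi(\mathbf u)=\pi(\mathbf v)$ for a colliding pair,
$$\sum_{\mathbf u\sim\mathbf v}c(\mathbf u,\mathbf v)=\sum_{\mathbf u}P(\mathbf u)=1.\tag{4}$$

**Lemma 1.** *For every $\sigma>0$, the function $\mathbf w\mapsto H(\mathbf{wS})$ is continuous on $\mathcal S$, and*
$$e^{H(\mathbf w^*\mathbf S)-H(\mathbf{wS})}\le\sum_{\mathbf u,\mathbf v}c(\mathbf u,\mathbf v)\,e^{-[\mathbf w(\mathbf u-\mathbf v)]^2/(8\sigma^2)}.\tag{5}$$

The proof is in the Appendix.

## IV. Mixing local minima for multimodal sources

### A. Local minimum points near $\mathbf w^*$

**Theorem 2.** *Suppose that the differences $\mathbf u-\mathbf v$ of colliding pairs span the hyperplane orthogonal to $\mathbf w^*$. Then, for all small enough $\sigma$, $H(\mathbf{wS})$ has a local minimum point $\mathbf w_\sigma$ on $\mathcal S$, and $\mathbf w_\sigma\to\mathbf w^*$ as $\sigma\to0$. More precisely, $\|\mathbf w_\sigma-\mathbf w^*\|=O(\sigma e^{-b/\sigma^2})$ for some $b>0$.*

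This is [1, Lemma 3] with a rate added. The hypothesis there is that the differences within some disjoint subsets of $\mathcal U$ span a hyperplane orthogonal to $\mathbf w^*$. Two points in the same subset then collide, so our hypothesis holds. If $\mathbf w^*$ has at least two non-zero entries, then $\mathbf w_\sigma$ is a mixing minimum point for small $\sigma$.

The proof, given in the Appendix, is read off from (5). Near $\mathbf w^*$ the non-colliding pairs contribute almost nothing, and the colliding pairs have total weight one. A point whose entropy is no higher than that of $\mathbf w^*$ must therefore keep every colliding pair almost together.

*Example 2.* Let $\mathbf U$ be uniform on $\{-1,1\}^2$ and $\mathbf w^*=[1,1]/\sqrt2$. At both $\mathbf w=[2,1]/\sqrt5$ and $\mathbf w=[1,2]/\sqrt5$, the right side of (5) equals
$$\tfrac34+\tfrac14\lambda+\tfrac1{\sqrt2}(\lambda+\lambda^4)+\tfrac12\lambda^9,\qquad\lambda=e^{-1/(10\sigma^2)} .$$
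This is below $0.95$ when $\sigma\le1/4$. For every such $\sigma$, the entropy therefore has a mixing local minimum inside the short arc joining these two points.

### B. Existence for any number of sources

In [1], a mixing point satisfying the hypothesis is exhibited for $K=2$, and its existence is argued to be likely for larger $K$. Such points always exist.

**Corollary 1.** *If the components of $\mathbf U$ are independent and non-constant, then $H(\mathbf{wS})$ has at least $3^K-2K-1$ mixing local minimum points for all small enough $\sigma$.*

## V. Complementary observations

The two remarks below connect our proofs with the tools of [1]. Neither is used in the proofs of the theorems.

### A. The exact second-order term

In the setting of Section II, suppose that $p_X>0$ and that the score $\psi=-(\log p_X)'$ has a bounded continuous derivative. Integration by parts gives $\mathrm E\psi'(X)=\mathrm E\psi(X)^2=J$, the Fisher information. Thus $Q(\psi)=J$ in (3).

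In the other direction, Gibbs' inequality, Taylor's formula and the domination used in Step 2 give
$$H(Y)\le-\mathrm E\log p_X(X+N)=H(X)+\tfrac12Jt^2+o(t^2).$$
Together with (1) and (3), this yields the formula of [1, Sec. II] for unit-variance sources:
$$H(\mathbf{wS})=H(S_j)+\tfrac12(J-1)(1-w_j^2)+o(1-w_j^2).$$

### B. The entropy approximator

Let $p=\sum_n\pi_nf_n$ be a finite mixture of densities with finite entropies. The approximator of [1] is $\mathcal H(p)=\sum_n\pi_n[H(f_n)-\log\pi_n]$. If $Y$ has density $p$ and $\nu$ is its component label, then
$$\mathcal H(p)-H(p)=\mathrm E\log\frac{p(Y)}{\pi_\nu f_\nu(Y)} .$$
The ratio is at least one. The Jensen and Cauchy–Schwarz steps in (10) apply unchanged and give
$$0\le\mathcal H(p)-H(p)\le\log\Big(1+\sum_{m\ne n}\sqrt{\pi_m\pi_n}\int\sqrt{f_mf_n}\Big).\tag{6}$$
Suppose that the sets $\Omega_n$ are disjoint and that $f_n$ has mass $\varepsilon_n$ outside $\Omega_n$. Splitting the integral over $\Omega_n$ and its complement gives $\int\sqrt{f_mf_n}\le\sqrt{\varepsilon_m}+\sqrt{\varepsilon_n}$ for $m\ne n$. The approximator is therefore exact in the limit of vanishing overlap, as in [1, Corollary 1]. The bound (6) is of the type studied in [10], and differs from the one in [1, Lemma 1].

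## VI. Conclusion

Both main results of [1] follow from explicit one-sided bounds on the entropy. For mixing minima, one inequality compares $\mathbf w$ directly with $\mathbf w^*$ and treats each pair of modes separately, so the number of sources plays no role. For non-mixing minima, a test function replaces the score, so finite variance and finite entropy suffice.

## Appendix: Proofs for Sections III and IV

**Proof of Lemma 1.** Let $\gamma$ be the centered Gaussian density of variance $\sigma^2$. For every $\mathbf w\in\mathcal S$, the output has the law of $Y=\mathbf{wU}+\sigma Z$, where $Z$ is a standard Gaussian scalar independent of $\mathbf U$. Its density is
$$p=\sum_{\mathbf u}P(\mathbf u)\,p_{\mathbf u},\qquad p_{\mathbf u}(y)=\gamma(y-\mathbf{wu}),\tag{7}$$
so that
$$H(\mathbf{wS})=-\mathrm E\log\sum_{\mathbf v}P(\mathbf v)\,\gamma\big(\sigma Z+\mathbf w(\mathbf U-\mathbf v)\big).\tag{8}$$
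The sum lies between $P(\mathbf U)\gamma(\sigma Z)$ and $\gamma(0)$, and continuity in $\mathbf w$ follows by dominated convergence. Writing (8) at $\mathbf w^*$ and keeping only the terms with $\mathbf v\sim\mathbf U$ gives
$$H(\mathbf w^*\mathbf S)\le-\mathrm E\log[\pi(\mathbf U)\gamma(\sigma Z)].\tag{9}$$

Note that $\gamma(\sigma Z)=p_{\mathbf U}(Y)$, and put $G=\sum_{\mathbf u}P(\mathbf u)\sqrt{p_{\mathbf u}/\pi(\mathbf u)}$. By (9), Jensen's inequality and the Cauchy–Schwarz inequality, in this order,
$$
\begin{aligned}
H(\mathbf w^*\mathbf S)-H(\mathbf{wS})
&\le \mathrm E\log\frac{p(Y)}{\pi(\mathbf U)\,p_{\mathbf U}(Y)}\\
&\le 2\log\mathrm E\sqrt{\frac{p(Y)}{\pi(\mathbf U)\,p_{\mathbf U}(Y)}}
=2\log\int\sqrt p\;G\\
&\le\log\int G^2 .
\end{aligned}\tag{10}
$$
Since $\int\sqrt{p_{\mathbf u}p_{\mathbf v}}=e^{-[\mathbf w(\mathbf u-\mathbf v)]^2/(8\sigma^2)}$, the integral $\int G^2$ is the right side of (5). ∎

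**Proof of Theorem 2.** Since $\mathcal U$ is finite, there are $\delta>0$ and a compact neighborhood $\mathcal W$ of $\mathbf w^*$ in $\mathcal S$, contained in the hemisphere centered at $\mathbf w^*$, such that
$$|\mathbf w(\mathbf u-\mathbf v)|\ge\delta\qquad\text{for all }\mathbf w\in\mathcal W\text{ and }\mathbf u\not\sim\mathbf v.$$
Let $\mathbf w_\sigma$ minimize $H(\mathbf{wS})$ over $\mathcal W$. At $\mathbf w_\sigma$, the left side of (5) is at least one. By (4), this means that
$$\sum_{\mathbf u\sim\mathbf v}c(\mathbf u,\mathbf v)\Big(1-e^{-[\mathbf w_\sigma(\mathbf u-\mathbf v)]^2/(8\sigma^2)}\Big)\le e^{-\delta^2/(8\sigma^2)}\sum_{\mathbf u\not\sim\mathbf v}c(\mathbf u,\mathbf v).$$
The terms on the left are non-negative, and the weights $c$ are positive and do not depend on $\sigma$. Hence, as $\sigma\to0$,
$$\mathbf w_\sigma(\mathbf u-\mathbf v)=O\big(\sigma e^{-\delta^2/(16\sigma^2)}\big)\qquad\text{for all }\mathbf u\sim\mathbf v.$$
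These differences span the hyperplane orthogonal to $\mathbf w^*$, so the projection of $\mathbf w_\sigma$ on that hyperplane obeys the same bound. So does $\|\mathbf w_\sigma-\mathbf w^*\|$, because $\mathbf w_\sigma$ is a unit vector in the hemisphere of $\mathbf w^*$. For small $\sigma$, the point $\mathbf w_\sigma$ is therefore interior to $\mathcal W$, and is a local minimum point on $\mathcal S$. ∎

**Proof of Corollary 1.** For each $k$, let $d_k>0$ be the difference of two values of $U_k$. By independence, $[\eta_1d_1,\dots,\eta_Kd_K]^{\mathrm T}$ is a difference of two points of $\mathcal U$ for every $\eta\in\{-1,0,1\}^K$.

Take $s\in\{-1,0,1\}^K$ with at least two non-zero entries, and let $\mathbf w^*$ be the unit vector in the direction $[s_1/d_1,\dots,s_K/d_K]$. Fix $m$ with $s_m\ne0$. The choices $\eta=\mathbf I_k-s_ks_m\mathbf I_m$, $k\ne m$, give $K-1$ linearly independent differences orthogonal to $\mathbf w^*$, so Theorem 2 applies. There are $3^K-2K-1$ such vectors $s$, and they give distinct mixing points $\mathbf w^*$. The corresponding $\mathbf w_\sigma$ are distinct and mixing for small $\sigma$. ∎
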